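\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\SL}{\ensuremath{\mathrm{SL}_2}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Lifting Y-friezes by clearing denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem, due to Short and Zabolotskii and to Tsang and Wilson, that every Y-frieze is the image of an \SL-frieze, and we determine when two \SL-friezes have the same image. The lift is found by clearing the denominators of a rational quiddity one at a time. The argument treats all widths together and assumes nothing from the theory of friezes.
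\end{abstract}

\section{Introduction}

Consider a strip of staggered rows of integers, and a typical diamond
$\begin{smallmatrix}&a&\\ b&&c\\ &d&\end{smallmatrix}$
within it. In an \SL-frieze the outer rows consist of $1$'s, the inner rows are positive, and
\[
bc=ad+1.
\]
In a Y-frieze the outer rows consist of $0$'s, the inner rows are positive, and
\[
bc=(a+1)(d+1).
\]
The number of inner rows is the \emph{width}, and the second row of an \SL-frieze is its \emph{quiddity}.

Arrays of the first kind go back to Coxeter \cite{Co1971}, and they were classified by Conway and Coxeter \cite{CoCo1973}. Those of the second kind are due to de Saint Germain \cite{dSG2023,dSG2024}, who showed that each \SL-frieze gives rise to a Y-frieze and conjectured that there are no other Y-friezes. The conjecture was settled independently by Short and Zabolotskii \cite{ShZa2026} and by Tsang and Wilson \cite{TsWi2026}. Our purpose is to give a simpler proof of the full result, which is \cite[Theorem~B]{ShZa2026}.

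\begin{maintheorem}\label{thm:main}
For each $n\geq0$, the formula
\[
p_n(A)_{i,j}=A_{i,j+1}A_{i+1,j}
\]
defines a map $p_n$ from the set of \SL-friezes of width $n$ onto the set of Y-friezes of width $n$, and no fibre of $p_n$ has more than two elements. Two \SL-friezes of width $n$ with different quiddities $\sigma$ and $\sigma'$ have the same image if and only if $n$ is odd and, for some $\lambda\in\{\tfrac13,\tfrac12,2,3\}$,
\begin{equation}\label{eq:rescale}
\sigma'_i=\lambda\sigma_i\quad\text{for $i$ odd},\qquad\quad
\sigma'_i=\lambda^{-1}\sigma_i\quad\text{for $i$ even}.
\end{equation}
\end{maintheorem}

The proof of surjectivity in \cite{ShZa2026} first reconstructs alternate rows of the \SL-frieze and shows that they are integral. It then splits into two cases. For even width, the other rows are supplied by the glide symmetry of Y-friezes, a theorem from \cite{dSG2023}. For odd width, a rational frieze is built and then rescaled, by way of a second integrality argument that rests on the Ptolemy relation. The proof in \cite{TsWi2026} is an induction in the manner of Conway and Coxeter, with several types of cutting and gluing moves. To describe the fibres, both papers follow \cite{dSG2024} in using the fact that a quiddity of positive width contains $(1,2)$, $(2,1)$, or $(1,3,1)$ \cite[Lemma~7.5]{CuHo2019}.

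From the odd case of \cite{ShZa2026} we borrow the plan of starting with a rational quiddity and rescaling it as in \eqref{eq:rescale}; this operation also appears in \cite{ShVaZa2025}. The new ingredient is Lemma~\ref{lem:clear}: the denominator of the first non-integral term of the quiddity divides every second term before it, so it can be removed at no cost. This one observation replaces both integrality arguments, the division into cases, and the appeal to glide symmetry. The substring lemma is not needed either. No result is quoted in the proof; the citations serve only to give credit.

Section~\ref{sec:defs} fixes notation and records some standard identities. Surjectivity is proved in Section~\ref{sec:surj}, and the fibres are described in Section~\ref{sec:fibres}. Section~\ref{sec:farey}, which is not part of the proof, explains the main step in terms of the Farey graph.

\section{\SL-friezes and Y-friezes}\label{sec:defs}

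Fix an integer $n\geq0$ and put $N=n+3$. We index arrays as in \cite{ShZa2026}, and by \emph{row $r$} we mean the positions $(i,j)\in\Z^2$ with $i-j=r$.

\begin{definition}
An \emph{\SL-frieze} of width $n$ is an array $A$ of positive integers on rows $1,\dots,N-1$, equal to $1$ on rows $1$ and $N-1$, such that
\begin{equation}\label{eq:sl}
A_{i,j}A_{i+1,j+1}=A_{i,j+1}A_{i+1,j}+1
\end{equation}
for $(i,j)$ in rows $2,\dots,N-2$. Its \emph{quiddity} is the sequence $\sigma_i=A_{i+1,i-1}$. We set $A$ equal to $0$ on rows $0$ and $N$, so that \eqref{eq:sl} holds on rows $1$ and $N-1$ too.
\end{definition}

\begin{definition}
A \emph{Y-frieze} of width $n$ is an array $B$ of integers on rows $1,\dots,N-1$, zero on rows $1$ and $N-1$ and positive elsewhere, such that
\begin{equation}\label{eq:y}
B_{i,j}B_{i+1,j+1}=(B_{i,j+1}+1)(B_{i+1,j}+1)
\end{equation}
for $(i,j)$ in rows $2,\dots,N-2$.
\end{definition}

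Each rule can be solved for the lowest entry of the diamond, the one in position $(i+1,j)$, because we divide only by positive numbers. Therefore a frieze of either kind coincides with any array that obeys the same rule and has the same rows $1$ and $2$.

For any array $A$, write $p(A)_{i,j}=A_{i,j+1}A_{i+1,j}$. If $A$ satisfies \eqref{eq:sl} at $(i,j+1)$ and $(i+1,j)$, then $B=p(A)$ satisfies \eqref{eq:y} at $(i,j)$, since both sides equal
$A_{i,j+1}A_{i+1,j}A_{i+1,j+2}A_{i+2,j+1}$. It follows that $p_n$ does send \SL-friezes to Y-friezes.

Next we recall the classical way to generate an array from a sequence (see \cite{Co1971,Mo2015}). Given positive rationals $\sigma_i$, for $i\in\Z$, define vectors $v_i\in\mathbb{Q}^2$ and the \emph{array $D$ of $\sigma$} by
\[
v_0=(1,0),\qquad v_1=(0,1),\qquad v_{i-1}+v_{i+1}=\sigma_iv_i,\qquad D_{i,j}=\det(v_j,v_i),
\]
for all $i,j\in\Z$. The recurrence gives $\det(v_i,v_{i+1})=\det(v_{i-1},v_i)$, so these determinants all equal $1$. Hence $D_{i,i}=0$, $D_{i+1,i}=1$, and $D_{i+1,i-1}=\sigma_i$. The array $D$ satisfies \eqref{eq:sl} everywhere, because
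\[
D_{i,j}D_{i+1,j+1}-D_{i,j+1}D_{i+1,j}=\det(v_j,v_{j+1})\det(v_i,v_{i+1})=1,
\]
and by linearity
\begin{equation}\label{eq:linear}
D_{i-1,j}+D_{i+1,j}=\sigma_iD_{i,j},\qquad D_{i,j-1}+D_{i,j+1}=\sigma_jD_{i,j}.
\end{equation}
Finally, if $D$ is $1$ on row $N-1$ and $0$ on row $N$, then $\det(v_j,v_{j+N})=0$ and $\det(v_{j+1},v_{j+N})=1$, and so
\begin{equation}\label{eq:anti}
v_{j+N}=-v_j,\qquad\text{for $j\in\Z$}.
\end{equation}

\section{Proof of surjectivity}\label{sec:surj}

Let $B$ be a Y-frieze of width $n$.

\subsection{Rational lifts}

Call a sequence $\sigma$ of positive rationals \emph{admissible} for $B$ if
\[
\sigma_{i-1}\sigma_i=B_{i,i-2}+1,\qquad\text{for $i\in\Z$}.
\]
There is exactly one such sequence for each positive rational value of $\sigma_1$. The admissible sequences are obtained from any one of them by \emph{rescaling}, that is, by applying \eqref{eq:rescale} with a positive rational $\lambda$.

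\begin{lemma}\label{lem:lift}
Let $D$ be the array of an admissible sequence. On rows $1,\dots,N-1$ we have $p(D)=B$ and $D>0$, and on row $N$ we have $D=0$.
\end{lemma}

\begin{proof}
The array $p(D)$ satisfies \eqref{eq:y}, it vanishes on row $1$, and on row $2$ it equals $\sigma_{i-1}\sigma_i-1=B_{i,i-2}$, by \eqref{eq:sl}. So it agrees with $B$. Thus each entry of $D$ in row $r+1$ is an entry of $B$ in row $r$ divided by an entry of $D$ in row $r-1$, provided that the latter is nonzero. Rows $1$ and $2$ of $D$ are positive, and the other assertions follow on taking $r=2,\dots,N-1$ in turn.
\end{proof}

\subsection{Clearing denominators}

\begin{lemma}\label{lem:clear}
There is an admissible sequence $\sigma$ for which $\sigma_1,\dots,\sigma_{N-1}$ are integers.
\end{lemma}

\begin{proof}
Let $1\leq k\leq N-1$, and suppose that $\sigma$ is admissible with $\sigma_1,\dots,\sigma_{k-1}\in\Z$ (no condition when $k=1$). It is enough to find a rescaling of $\sigma$ whose terms with indices $1,\dots,k$ are integers. Let $q$ be the denominator of $\sigma_k$ in lowest terms.

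The vectors $v_0,\dots,v_k$ are integral, so $D_{i,j}\in\Z$ for $0\leq i,j\leq k$. Put $d_j=D_{k,j}$. For $0\leq j<k$, the integers $d_j$ and $d_{j+1}$ are coprime, by \eqref{eq:sl} at $(k-1,j)$. Also, Lemma~\ref{lem:lift} and \eqref{eq:linear} give
\[
B_{k,j}=d_{j+1}D_{k+1,j}=\sigma_k\,d_jd_{j+1}-d_{j+1}D_{k-1,j}.
\]
Since $B_{k,j}$ is an integer, $q$ divides $d_jd_{j+1}$.

Now suppose that $1\leq j<k$ and $q\mid d_{j+1}$. Then $q$ is coprime to $d_j$. From $q\mid d_{j-1}d_j$ we get $q\mid d_{j-1}$, and then from $\sigma_jd_j=d_{j-1}+d_{j+1}$ we get $q\mid\sigma_j$. Starting from $d_k=0$ and taking $j=k-1,k-3,\dots$, we find that $q$ divides $\sigma_j$ for each of these $j\geq1$. The required rescaling multiplies $\sigma_i$ by $q$ when $k-i$ is even and divides it by $q$ when $k-i$ is odd.
\end{proof}

\begin{proof}[Proof of the surjectivity assertion of Theorem~\ref{thm:main}]
Take $\sigma$ as in Lemma~\ref{lem:clear}, so that $v_0,\dots,v_N$ are integral. By Lemma~\ref{lem:lift}, its array $D$ vanishes on row $N$, so \eqref{eq:sl} says that neighbouring entries of row $N-1$ have product $1$. Two such neighbours, $D_{N-1,0}$ and $D_{N,1}$, are positive integers, and therefore the whole row consists of $1$'s. Now \eqref{eq:anti} shows that every $v_j$ is integral. Hence rows $1,\dots,N-1$ of $D$ form an \SL-frieze, and its image under $p_n$ is $B$.
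\end{proof}

\begin{example}
This Y-frieze has width $4$, and its rows repeat with period $7$.
\[
\begin{array}{*{14}{c}}
0&&0&&0&&0&&0&&0&&0&\\
&3&&1&&3&&5&&2&&1&&7\\
20&&2&&2&&14&&9&&1&&6&\\
&9&&1&&6&&20&&2&&2&&14\\
5&&2&&1&&7&&3&&1&&3&\\
&0&&0&&0&&0&&0&&0&&0
\end{array}
\]
Let $B_{2,0}$ be the first entry shown in row $2$, and begin with $\sigma_1=1$. Denominators are cleared at $k=3$ and at $k=5$, and $(\sigma_1,\dots,\sigma_7)$ changes as follows:
\[
(1,4,\tfrac12,8,\tfrac34,4,\tfrac12)\ \longmapsto\ (2,2,1,4,\tfrac32,2,1)\ \longmapsto\ (4,1,2,2,3,1,2).
\]
The last sequence is one period of the quiddity of the lift.
\end{example}

\section{Non-injectivity}\label{sec:fibres}

The next lemma is Conway and Coxeter's observation that a quiddity has a term less than $2$ (see \cite{CoCo1973}, and \cite{CuHo2019} for non-integral entries). We will apply it to a rescaled sequence. The link between the factors $2$ and $3$ and non-integral friezes is also seen in \cite{An2018}.

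\begin{lemma}\label{lem:small}
Every admissible sequence has a term less than $2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}, the sequence $D_{0,0},D_{1,0},\dots,D_{N,0}$ is zero at both ends and positive in between. If $D_{i,0}$ is the first occurrence of its maximum, then $\sigma_iD_{i,0}=D_{i-1,0}+D_{i+1,0}<2D_{i,0}$.
\end{proof}

\begin{proof}[Proof of the assertions about fibres in Theorem~\ref{thm:main}]
An \SL-frieze $A$ agrees on rows $0,\dots,N$ with the array of its quiddity $\sigma$, since the two have the same rows $0$, $1$, and $2$ and both obey \eqref{eq:sl}. So $\sigma$ determines $A$, and it has period $N$ by \eqref{eq:anti}. The Y-frieze $p_n(A)$ is determined by its row $2$, whose entries are $\sigma_{i-1}\sigma_i-1$. Consequently, \SL-friezes with quiddities $\sigma$ and $\sigma'$ have the same image if and only if \eqref{eq:rescale} holds for some positive rational $\lambda$.

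Suppose that this is so and that $\sigma\neq\sigma'$, that is, $\lambda\neq1$. If $N$ were odd, then $\lambda\sigma_1=\sigma'_1=\sigma'_{N+1}=\lambda^{-1}\sigma_1$, which is false. Hence $N$ is even and $n$ is odd.

Write $\lambda=r/s$ with $r$ and $s$ coprime positive integers. As $\sigma'$ is integral, $s$ divides the odd-indexed terms of $\sigma$ and $r$ divides the even-indexed terms. Rescaling $\sigma$ by $2/s$ therefore gives a sequence, admissible for $p_n(A)$, whose odd-indexed terms are at least $2$ and whose even-indexed terms are at least $rs/2$. By Lemma~\ref{lem:small} we have $rs<4$, so $\lambda\in\{\tfrac13,\tfrac12,2,3\}$.

Three distinct \SL-friezes in one fibre would be related in pairs by factors $\lambda$, $\mu$, and $\lambda\mu$, all from $\{\tfrac13,\tfrac12,2,3\}$. This is impossible, as the set contains no product of two of its elements.
\end{proof}

\section{Clearing denominators in the Farey graph}\label{sec:farey}

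Write $v_i=(a_i,b_i)$ and $x_i=a_i/b_i$. When $v_0,\dots,v_k$ are integral, the points $x_0,\dots,x_k$ form a path in the Farey graph $\mathscr{F}$. This is the model of \SL-friezes from \cite{MoOvTa2015}, and in it the entries of the Y-frieze are cross-ratios of pairs of edges \cite[Theorem~C]{ShZa2026}.

Lemma~\ref{lem:clear} builds such a path one edge at a time. Apply an element of $\SL(\Z)$ so that $v_k=(1,0)$ and $v_{k-1}=(0,-1)$. Then $x_k=\infty$, the next point is $x_{k+1}=\sigma_k$, and $d_j=-b_j$ is, up to sign, the denominator of $x_j$. The proof of the lemma shows that $q$ divides the denominator of every second vertex $x_k,x_{k-2},\dots$ of the path. The dilation $z\mapsto qz$ therefore keeps the path inside $\mathscr{F}$. It also preserves cross-ratios and moves $x_{k+1}$ to an integer, which is a neighbour of $\infty$. Dilations of this kind are used in \cite[Section~5.3]{ShZa2026} to pass between the two lifts of a Y-frieze; here they construct a lift.

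\end{document}
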